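\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{The bandwidth theorem for graphs with sublinear independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotically optimal bandwidth theorem for $n$-vertex graphs $G$ with independence number $o(n)$, answering a question of Staden and Treglown. Let $s\ge3$, and let $H$ be an $n$-vertex graph of bounded degree and bandwidth $o(n)$. Suppose that $V(H)$ can be partitioned into $\lfloor s/2\rfloor$ induced forests with bounded components and, if $s$ is odd, one independent set. We show that $G$ contains $H$ if $\delta(G)\ge(\varrho(K_{s+2})+o(1))n$, where $\varrho$ is the Ramsey--Tur\'an density. This constant is best possible for every $s$. In particular, we determine the minimum degree threshold for the $r$th power of a Hamilton cycle in such graphs for all $r\geq4$, proving a conjecture of Chen, Han, Tang and Yang.
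\end{abstract}

\maketitle

\section{Introduction}

An $n$-vertex graph has \emph{bandwidth} at most $b$ if its vertices can be labelled $1,\dots,n$ so that adjacent vertices have labels differing by at most $b$. The bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST} says that an $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r+o(1))n$ contains every $r$-colourable $n$-vertex graph of bounded degree and bandwidth $o(n)$. The extremal examples have large independent sets. Staden and Treglown~\cite{ST} showed that $\delta(G)\ge(1/2+o(1))n$ suffices if $G$ is locally dense. They asked for a bandwidth theorem under the much weaker hypothesis $\alpha(G)=o(n)$, which is the setting of Ramsey--Tur\'an theory.

For $k\ge3$ put
\[
\tau_k=\begin{cases}(k-1)/2&\text{if $k$ is odd},\\ k/2-2/3&\text{if $k$ is even}.\end{cases}
\]
The Ramsey--Tur\'an density $\varrho(K_k)$ is the largest limiting edge density of $K_k$-free graphs with $\alpha(G)=o(n)$. It equals $1-1/\tau_k$; see Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}.

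\subsection*{Previous results}
Suppose that $\alpha(G)=o(n)$. We state minimum degrees as fractions of $n$, up to $o(1)$. Balogh, Molla and Sharifzadeh~\cite{BMS} proved that the threshold for a triangle factor is $1/2$. Knierim and Su~\cite{KS} proved that the threshold for a $K_r$-factor is $1-2/r$ when $r\ge4$. Chen, Han, Wang and Yang~\cite{CHWY} extended these upper bounds to $F$-factors for any fixed graph $F$, in terms of the vertex arboricity of $F$.

Chen, Han, Tang and Yang~\cite{CHTY} proved that minimum degree $1-1/r$ forces the $r$th power of a Hamilton cycle. This is sharp for $r=2,3$, and the case $r=2$ was conjectured in~\cite{ST}. For $r\ge3$ they gave the lower bound
\[
\frac{2-\varrho(K_r)}{3-2\varrho(K_r)}=\varrho(K_{r+4}),
\]
which is about $1-2/r$. They conjectured that this is the threshold for all $r\ge4$. To our knowledge, the conjecture was open for every $r\geq 4$, and no bandwidth theorem exploiting $\alpha(G)=o(n)$ was known.

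\subsection*{New results}
Partition $[s]$ into \emph{groups}: the \emph{pairs} $\{s,s-1\},\{s-2,s-3\},\dots$, together with $\{1\}$ if $s$ is odd. An \emph{$(s,C)$-colouring} of $H$ is a proper colouring $\chi:V(H)\to[s]$ such that the two colour classes of each pair together induce a forest whose components have at most $C$ vertices. Such a colouring amounts to a partition of $V(H)$ into $\lfloor s/2\rfloor$ forests of this kind and, for odd $s$, an independent set. This is the modified arboricity of~\cite{EHSS}, with a bound on the components. Put
\[
\theta_s=\varrho(K_{s+2})=\begin{cases}1-\frac{2}{s+1}&\text{if $s$ is odd},\\[2pt] 1-\frac{6}{3s+2}&\text{if $s$ is even}.\end{cases}
\]

\begin{theorem}\label{main}
For all $s\ge3$, $C,\Delta\in\mathbb N$ and $\eta>0$ there are $\alpha,\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$, bandwidth at most $\beta n$, and an $(s,C)$-colouring. Then every $n$-vertex graph $G$ with $\delta(G)\ge(\theta_s+\eta)n$ and $\alpha(G)\le\alpha n$ contains $H$.
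\end{theorem}

\begin{proposition}\label{sharp}
For every $s\ge3$, Theorem~\ref{main} is false if $\theta_s$ is replaced by a smaller constant.
\end{proposition}

For example, the case $s=2r-1$ says that at the minimum degree $1-1/r$ of the classical bandwidth theorem, all but one of the $r$ colour classes of $H$ may be replaced by forests with bounded components. The case $s=r+2$ gives the conjecture of Chen, Han, Tang and Yang.

\begin{theorem}\label{power}
For all $r\ge3$ and $\eta>0$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\varrho(K_{r+4})+\eta)n$ and $\alpha(G)\le\alpha n$ contains the $r$th power of a Hamilton cycle.
\end{theorem}

Together with~\cite{CHTY}, this determines the threshold for every $r$. For $r=2,3,4,5,6$ it is $\frac12,\frac23,\frac7{10},\frac34,\frac{10}{13}$. We also obtain a statement with no colouring hypothesis.

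\begin{corollary}\label{maxdeg}
For all $\Delta\ge2$ and $\eta>0$ there are $\alpha,\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac2{\Delta+2}+\eta)n$ and $\alpha(G)\le\alpha n$ contains every $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{corollary}

For comparison, $K_{\Delta+1}$-factors alone require $1-\frac2{\Delta+1}$. Without the condition on $\alpha(G)$ they require $1-\frac1{\Delta+1}$.

\subsection*{The method}
As in~\cite{EHSS,KS}, we use a reduced graph that distinguishes the regular pairs of density above $1/2$. A \emph{state} is an admissible way of placing the $s$ colours in clusters. The main step, Theorem~\ref{connect}, shows that under the optimal degree condition any state can be turned into any other by moving one group of colours at a time. Connectivity was the bottleneck in~\cite{CHTY}.

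We then embed $H$ along its bandwidth ordering while walking through the states. The blow-up lemma does not apply, since we must use edges inside clusters and these may be very sparse. We use a greedy embedding lemma instead, and finish with an absorber based on Montgomery's robustly matchable graphs~\cite{Mon}. Nenadov and Pehova~\cite{NP} used these graphs for factors in the Ramsey--Tur\'an setting.

Sections~\ref{sec:multi}--\ref{sec:special} concern the reduced graph. Section~\ref{sec:embed} contains the embedding lemma, Section~\ref{sec:proof} proves Theorem~\ref{main}, and Section~\ref{sec:end} proves the other three statements.

\section{Multicliques}\label{sec:multi}

A \emph{system} consists of a finite set $R$ of vertices, a symmetric function $D:R\times R\to\{0,\frac12,1\}$ with $D(v,v)=1$, and positive weights $\mu$ on $R$, such that
\[
\sum_{w\in R}D(v,w)\mu(w)<1\qquad\text{for every }v\in R.
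\]
We write $t=\mu(R)$. Every subset of $R$ induces a system. Vertices $v,w$ are \emph{strong} to each other if $D(v,w)=0$, \emph{weak} if $D(v,w)=\frac12$, and \emph{adjacent} in either case. Otherwise they are \emph{non-neighbours}. In particular, every vertex is its own non-neighbour. A \emph{clique} is a set of pairwise adjacent vertices, and a \emph{strong clique} is a set of pairwise strong vertices.

We write multisets additively and count their sizes with multiplicity. For a multiset $K$, or any nonnegative weighting $K$ of $R$, put $D(K,w)=\sum_vK(v)D(v,w)$ and $|K|=\sum_vK(v)$. If $|K|>0$, then
\begin{equation}\label{avg}
\sum_{w\in R}D(K,w)\mu(w)<|K|.
\end{equation}
A \emph{$k$-multiclique} is a multiset of size $k$ whose support is a clique, in which each vertex has multiplicity $1$ (is \emph{single}) or $2$ (is \emph{doubled}), and whose doubled vertices form a strong clique. It is \emph{over} a set $A$ if all vertices of $A$ are doubled in it. For a strong clique $A$ let
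\[
S(A)=\{w:D(A,w)=0\},\qquad W(A)=\{w:D(A,w)=\tfrac12\}.
\]
Thus a vertex of $W(A)$ is weak to one vertex of $A$ and strong to the others.

\begin{lemma}\label{basic}
The following hold in every system.
\begin{itemize}
\item[(a)] If $1\le j\le\mu(X)$, then any $j$ vertices have a common neighbour in $X$. If $\mu(X)>j\ge0$, then $X$ contains a clique of size $j+1$.
\item[(b)] If $K$ is a multiset with $|K|\le2t$, then $D(K,w)<2$ for some $w$.
\item[(c)] Let $K$ be a multiclique and $D(K,w)<2$. Then either
\begin{itemize}
\item[(i)] $w$ is adjacent to all of $K$; or
\item[(ii)] $w$ has exactly one non-neighbour $b$ in $K$ (possibly $b=w$), $b$ is single, and $w$ is strong to all doubled vertices and weak to at most one single vertex of $K$.
\end{itemize}
Put $K^w=K+w$ in case (i) and $K^w=K-b+2w$ in case (ii). Then $K^w$ is a multiclique of size $|K|+1$.
\item[(d)] If $A$ is a strong clique and $2|A|\le k\le2t+1$, then there is a $k$-multiclique over $A$.
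\item[(e)] If $A$ is a strong clique, then $2\mu(S(A))+\mu(W(A))\ge2t-2|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
The non-neighbours of a vertex have total weight less than $1$, which gives (a). Part (b) follows from~\eqref{avg}, and (c) follows from the definitions. For (d), start with $2A$ and apply (b) and (c) repeatedly; doubled vertices stay doubled. For (e), note that
\[
2|A|\ge\sum_wD(2A,w)\mu(w)\ge\mu(W(A))+2\bigl(t-\mu(S(A))-\mu(W(A))\bigr).\qedhere
\]
\end{proof}

The next lemma accounts for the difference between the odd and even cases.

\begin{lemma}\label{sixth}
Let $A,B\subseteq R$ be disjoint, let $a\in A$ and $b\in B$, and put $A'=A-a+b$. Suppose that no vertex of $X\subseteq R$ is adjacent to all of $A\cup B$, or strong to all of $A$, or strong to all of $A'$. Then $\mu(X)<|A|+|B|/2-1/6$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $1$ on $A-a$, $2/3$ on $a$ and $b$, and $1/2$ on $B-b$. Then $|\lambda|=|A|+|B|/2-1/6$. By~\eqref{avg} it suffices to show $D(\lambda,w)\ge1$ for $w\in X$.

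Let $v\in A\cup B$ be a non-neighbour of $w$. We are done if $v\in A-a$. Otherwise $v$ contributes at least $1/2$, so we are done unless $w$ is strong to all of $A-a$. In that case $w$ is strong to neither $a$ nor $b$. Then $D(\lambda,w)\ge\frac23+\frac13$ if $v\in\{a,b\}$, and $D(\lambda,w)\ge\frac12+\frac13+\frac13$ if $v\in B-b$.
\end{proof}

The following is a minimum degree form of the weighted Tur\'an theorem behind~\cite{EHSS}. We include its short proof.

\begin{lemma}\label{exist}
If $k\ge3$ and $t\ge\tau_k$, then there is a $k$-multiclique.
\end{lemma}

\begin{proof}
For odd $k$ this is Lemma~\ref{basic}(d). Suppose that $k$ is even and there is no $k$-multiclique. Let $A$ be a largest strong clique, so that $S(A)=\emptyset$ and $q=k-2|A|\ge2$. By Lemma~\ref{basic}(e), $\mu(W(A))\ge q-4/3>q-2$. Hence $W(A)$ contains a clique $B$ of size $q-1$. No vertex is adjacent to all of $A\cup B$. Take $b\in B$ and its weak neighbour $a\in A$. Then $A-a+b$ is also a largest strong clique. Lemma~\ref{sixth} with $X=R$ gives $t<|A|+(q-1)/2-1/6=\tau_k$, a contradiction.
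\end{proof}

\section{Any two states are connected}\label{sec:connect}

In this section and the next, $s\ge3$ and the system satisfies $t\ge\tau_{s+2}$. That is,
\begin{equation}\label{mass}
2t\ge s+1\quad\text{if $s$ is odd},\qquad 2t\ge s+\tfrac23\quad\text{if $s$ is even}.
\end{equation}
A \emph{state} is a map $\sigma:[s]\to R$ such that $K_\sigma=\sigma(1)+\dots+\sigma(s)$ is a multiclique and colours in different groups have different images. So each pair occupies a doubled vertex or two single vertices. Every $s$-multiclique equals $K_\sigma$ for some state $\sigma$. Moreover $\sigma(1)$ can be any prescribed single vertex of it, and any prescribed vertex of it if $s$ is even. A \emph{move} replaces a state by a state that differs from it on only one group.

\begin{theorem}\label{connect}
Any two states are joined by a sequence of moves.
\end{theorem}

Let $\Pi$ be the group of permutations of $[s]$ that map pairs to pairs. It acts by automorphisms on the graph of states and moves. By Lemma~\ref{exist} there is an $(s+2)$-multiclique. It holds a state together with a spare position for one pair. Using the spare position, we can permute and reverse the pairs arbitrarily by moves. So one component of the graph of states is $\Pi$-invariant.

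Call two states \emph{equivalent} if they are related by a sequence of moves and elements of $\Pi$. By the preceding paragraph, it suffices to prove that all states are equivalent.

\begin{lemma}\label{repair}
States with the same multiclique are equivalent.
\end{lemma}

\begin{proof}
We start with an observation. Suppose a vertex $w$ is adjacent to all of $K_\sigma$. Then the colours on single vertices can be redistributed in any injective way over the single vertices and $w$, by moving one colour at a time to the vacant vertex.

Now let $K=K_\sigma$, and let $B$ be its set of single vertices. The lemma is clear if $|B|\le2$, so assume $|B|\ge3$. We claim that there is $b\in B$ such that $\sigma$ is equivalent to every state with multiclique $K$ in which $b$ carries a colour from a pair.

Apply Lemma~\ref{basic}(b) to $K$ if $s$ is even, and to $K+\sigma(1)$ if $s$ is odd, to obtain $w$. If $w$ is adjacent to all of $K$, the observation proves the claim. Otherwise $w$ is as in Lemma~\ref{basic}(c)(ii), and its non-neighbour $b$ differs from $\sigma(1)$ if $s$ is odd. So $b$ and some $b'\in B$ carry a pair. Move this pair to $2w$. The vertex $b'$ is adjacent to all of the new multiclique. Hence we can redistribute the colours on single vertices over $B-b$, leaving any chosen $b''\in B-b$ vacant. Finally, move the pair from $2w$ to $b,b''$. This proves the claim.

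For even $s$ the lemma follows at once. For odd $s$, take two states with multiclique $K$, and let $b,b^*$ be the vertices given for them by the claim. Both states are equivalent to a state with colour $1$ on a vertex of $B\setminus\{b,b^*\}$.
\end{proof}

We may therefore speak of equivalent $s$-multicliques, written $K\approx K'$. We have the following \emph{exchange rule}.
\begin{itemize}
\item[(E)] If $F+E$ and $F+E'$ are $s$-multicliques, $|E|=|E'|\le2$, and neither $E$ nor $E'$ shares a vertex with $F$, then $F+E\approx F+E'$.
\end{itemize}
Indeed, if $|E|=2$, or if $|E|=1$ and $s$ is odd, we can place one group on $E$ and move it to $E'$. If $|E|=1$ and $s$ is even, then $F$ has a single vertex, which we transfer from $F$ to both $E$ and $E'$.

\begin{lemma}\label{swap}
If $K=F+2u+v$ and $K'=F+u+2v$ are $s$-multicliques, then $K\approx K'$.
\end{lemma}

\begin{proof}
Let $A$ be the set of doubled vertices of $F$. By (E), it suffices to find a vertex $w$ of one of the following three kinds.
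\begin{itemize}
\item[(1)] $w$ is adjacent to all of $K$. Then $K\approx F+u+v+w\approx K'$.
\item[(2)] $w$ is strong to all of $A+u+v$, and its only non-neighbour in $F$ is a single vertex $b$. Then $K\approx F-b+2w+2u\approx F-b+2w+2v\approx K'$.
\item[(3)] $s$ is even, $w$ is strong to all of $A+u$, and its only non-neighbour in $K$ is $v$. Then $F$ has odd size, so it has a single vertex $b$, and $K\approx F-b+2u+2w\approx F+u+2w\approx K'$.
\end{itemize}
If $s$ is odd, Lemma~\ref{basic}(b) applied to the multiset $F+2u+2v$ gives a vertex of kind (1) or (2).

Let $s$ be even, and take $w$ with $D(K,w)<2$. Unless $w$ is of kind (1) or (3), it is strong to all of $A+u$, and its only non-neighbour in $K$ is a single vertex $b$ of $F$. By (E) we may replace $b$ by $w$ in both $K$ and $K'$. So assume $F=F'+w$. Then
\[
K=F'+2u+w+v\approx F'+2u+2w\approx F'+u+2w+v,\qquad K'=F'+u+w+2v.
\]
Thus $u$ and $w$ now play symmetric roles.

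Take $y$ with $D(K',y)<2$. If $y$ is not of kind (1), then it is strong to all of $A+v$, it has a unique non-neighbour $x$ in $K'$, and it is not weak to both $u$ and $w$. By symmetry, assume that $y$ is not weak to $u$. If $x=u$, then $y$ is of kind (3) with $K$ and $K'$ interchanged. If $x\ne u$, then $y$ is strong to $u$, so it is of kind (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connect}]
Call a strong clique \emph{mixed} if there are two inequivalent $s$-multicliques over it. Suppose for a contradiction that $\emptyset$ is mixed, and let $A$ be a mixed strong clique of maximum size. Put $q=s-2|A|$. By (E), $q\ge3$. Let $S=S(A)$ and $W=W(A)$, and let $L\supseteq S\cup W$ be the set of vertices adjacent to all of $A$. By~\eqref{mass} and Lemma~\ref{basic}(e),
\begin{equation}\label{SW}
2\mu(S)+\mu(W)\ge\begin{cases}q+1&\text{if $s$ is odd},\\ q+2/3&\text{if $s$ is even}.\end{cases}
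\end{equation}
With~\eqref{avg}, this gives the following.
\begin{itemize}
\item[$(*)$] No multiset $Q$ with $|Q|\le q$ satisfies both $D(Q,w)\ge2$ for all $w\in S$ and $D(Q,w)\ge1$ for all $w\in W$.
\end{itemize}
For $u\in S$ there are $s$-multicliques over $A+u$, by Lemma~\ref{basic}(d). By the choice of $A$ they all lie in one equivalence class, which we call $\kappa(u)$.

\begin{claim}\label{nonconstant}
The function $\kappa$ takes at least two values on $S$.
\end{claim}

It suffices to show that the class of every $s$-multiclique $2A+Q$ is a value of $\kappa$. This holds if $Q$ has a doubled vertex, since that vertex lies in $S$. By (E), it also holds if $Q$ has no doubled vertex and some vertex of $S$ has at most two non-neighbours in $Q$.

Suppose, then, that the class of some $s$-multiclique over $A$ is not a value of $\kappa$. For every member $2A+Q$ of this class, $Q$ is a clique of size $q$ in $L$, and every vertex of $S$ has at least three non-neighbours in $Q$. In particular, $Q\cap S=\emptyset$.

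Take such a $Q$ and any $u\in L\setminus Q$. If $z\in Q$ is a non-neighbour of $u$, then $(*)$ applied to $Q-z+u$ gives a vertex $w\in W$ adjacent to all of $Q-z+u$. By (E) we may replace $z$ by $w$ without leaving the class. Repeating this, we replace all non-neighbours of $u$. We may then replace any chosen vertex of $Q$ by $u$.

If $S\ne\emptyset$, taking $u\in S$ gives a contradiction. If $S=\emptyset$, every $s$-multiclique over $A$ has the form $2A+Q'$ for a clique $Q'\subseteq L$. We can insert the vertices of $Q'\setminus Q$ one by one without ever removing a vertex of $Q'$. So $A$ is not mixed, again a contradiction. This proves the claim.

\begin{claim}\label{adjacent}
If $u_1,u_2\in S$ are adjacent, then $\kappa(u_1)=\kappa(u_2)$.
\end{claim}

Suppose not, and let $Q$ be a maximal clique in $L$ containing $u_1$ and $u_2$. If $|Q|\ge q-1$, take $Q_0\subseteq Q$ of size $q-1$ containing both. Lemma~\ref{swap} gives $2A+Q_0+u_1\approx2A+Q_0+u_2$, a contradiction. So $|Q|\le q-2$, and hence $q\ge4$.

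If $u,u'\in S$ are strong to each other, there is now an $s$-multiclique over $A+u+u'$, so $\kappa(u)=\kappa(u')$. Thus no vertex of $S$ is strong to both $u_1$ and $u_2$. Also, every vertex of $L$ has a non-neighbour in $Q$. Consider the multiset $Q+u_1+u_2$, in which $u_1$ and $u_2$ have multiplicity $2$. A vertex $w\in S$ is either a non-neighbour of some $u_i$, or is weak to some $u_i$ and has a non-neighbour elsewhere in $Q$. In both cases $D(Q+u_1+u_2,w)\ge2$. This contradicts $(*)$ and proves the claim.

\medskip
Let $S_1$ be a nonempty fibre of $\kappa$, and let $S_2=S\setminus S_1\neq\emptyset$. No vertex of $S_1$ is adjacent to a vertex of $S_2$. Hence $\mu(S_1),\mu(S_2)<1$, and
\begin{equation}\label{sides}
\sum_{w\in W}D(u,w)\mu(w)<1-\mu(S_{3-i})\qquad\text{for }u\in S_i.
\end{equation}
Moreover, (E) gives the following.
\begin{itemize}
\item[$(**)$] If $u_1\in S_1$ and $u_2\in S_2$, then their common neighbourhood in $L$ contains no clique of size $q-2$.
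\end{itemize}
The common neighbourhood of such $u_1,u_2$ in $W$ has weight greater than $\mu(W)-2+\mu(S)$, by~\eqref{sides}. It has weight at most $q-3$, by $(**)$ and Lemma~\ref{basic}(a). Therefore
\[
\mu(S)+\mu(W)<q-1.
\]
Since $\mu(S)<2$, this contradicts~\eqref{SW} if $s$ is odd.

So $s$ is even, $q\ge4$, and~\eqref{SW} gives $\mu(S)>5/3$. In particular, every vertex has a neighbour in $S$. So each $S_i$ contains two adjacent vertices $u_i,e_i$. By~\eqref{SW} and~\eqref{sides}, the set
\[
\{w\in W: D(u_i+e_i,w)\le\tfrac12\text{ for }i=1,2\}
\]
has weight greater than $\mu(W)-4+2\mu(S)>q-4$. It therefore contains a clique $B$ of size $q-3\geq1$. Fix $b\in B$, and let $a$ be its weak neighbour in $A$. For each $i$, the vertex $b$ is strong to $u_i$ or to $e_i$. Rename these so that $b$ is strong to $u_1$ and $u_2$.

Put $A'=A-a+b$. By Lemma~\ref{swap}, for $i=1,2$,
\[
2A+2u_i+e_i+B\ \approx\ 2A'+2u_i+e_i+(B-b+a).
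\]
The left side lies in $\kappa(u_i)$. So $A'$ is also a mixed strong clique of maximum size, and the classes that it associates with $u_1,u_2\in S(A')$ are different.

Let $X$ be the set of all common neighbours of $u_1$ and $u_2$. Claim~\ref{adjacent}, applied to $A$ and to $A'$, shows that $X$ is disjoint from $S(A)$ and from $S(A')$. By $(**)$, no vertex of $X$ is adjacent to all of $A\cup B$. Lemma~\ref{sixth} now gives
\[
t-2<\mu(X)<|A|+\frac{q-3}2-\frac16=\frac s2-\frac53,
\]
which contradicts~\eqref{mass}.
\end{proof}

\section{Balanced states and special states}\label{sec:special}

We continue to assume~\eqref{mass}. Knierim and Su~\cite{KS} constructed almost perfect fractional tilings by multicliques. We need the following labelled version, which has a short proof by duality.

\begin{lemma}\label{balance}
There is a random state $\sigma$ with $\mathbb P(\sigma(i)=v)=\mu(v)/t$ for all $i\in[s]$ and $v\in R$.
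\end{lemma}

\begin{proof}
Let $k\in\{s,s+1\}$ be even, so that $k\le2t$. Minimise $\sum_Kx_K$ subject to $x_K\ge0$ and $\sum_Kx_KK(v)=\mu(v)$ for all $v$, where $K$ ranges over the nonempty multicliques of size at most $k$. This program is feasible. Let $x$ be optimal, with value $\nu$. Since $\sum_Kx_K|K|=t$, we have $\nu\ge t/k\ge1/2$.

By duality there is $y:R\to\mathbb R$ with $\sum_vy(v)\mu(v)=\nu$ such that $y(K):=\sum_vK(v)y(v)\le1$ for all these $K$, with equality when $x_K>0$. Let $w$ maximise $y$. We have
\[
\sum_Kx_KD(K,w)=\sum_vD(v,w)\mu(v)<1\le2\nu,
\]
so some $K$ has $x_K>0$ and $D(K,w)<2$. The multiclique $K^w$ of Lemma~\ref{basic}(c) satisfies $y(K^w)\ge1+y(w)$. On the other hand, $y(K^w)\le(k+1)/k$. This is immediate if $|K^w|\le k$, and otherwise follows by averaging over the deletion of one element. Thus $y(w)\le1/k$. It follows that $\nu=t/k$, and that $|K|=k$ whenever $x_K>0$.

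Choose $K$ with probability $x_K/\nu$. Split it into $k/2$ parts, each a doubled vertex or two single vertices. List the parts in random order, each with a random internal order. Every entry of this list has distribution $\mu/t$. If $s$ is odd, delete the first entry. The result is the required state.
\end{proof}

A \emph{buffer state at $v$} is a state $\sigma$ such that $\sigma(1)=v$ is single and is strong to all doubled vertices of $K_\sigma$. The \emph{link graph} has vertex set $R$. It joins two distinct vertices if they can be named $v,v'$ so that some state $\sigma$ has $\sigma(1)=v$ and $v'$ adjacent to all of $\sigma(2),\dots,\sigma(s)$.

\begin{lemma}\label{special}
\leavevmode
\begin{itemize}
\item[(a)] There is a buffer state at every vertex.
\item[(b)] If $N\subseteq R$ and $\mu(R\setminus N)\le1$, then some state $\sigma$ has $\sigma(1)$ single and $\sigma(2),\dots,\sigma(s)\in N$.
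\item[(c)] The link graph is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take an $(s+1)$-multiclique over $\{v\}$, by Lemma~\ref{basic}(d), and delete one copy of $v$.

(b) Since $\mu(N)\ge\tau_s$, Lemma~\ref{exist} gives an $s$-multiclique in $N$. If it has a single vertex, give that vertex colour $1$. Otherwise its $s/2\le t$ distinct vertices have a common neighbour $v$. Replace one copy of one of them by $v$, and give $v$ colour $1$.

(c) If $s$ is odd, a move that changes $\sigma(1)$ moves it along an edge of the link graph. So (c) follows from (a) and Theorem~\ref{connect}.

Let $s$ be even. Suppose that $R$ has a partition into nonempty sets $R_1,R_2$ with no link between them. An $(s+1)$-multiclique has a single vertex, and this vertex is linked to all its other vertices. So no $(s+1)$-multiclique meets both parts. By Lemma~\ref{basic}(d), no vertex of $R_1$ is strong to a vertex of $R_2$.

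Since $t\ge2$, one part has weight at least $1$, so some vertex of $R_1$ is adjacent to a vertex of $R_2$. Let $Q$ be a maximal clique meeting both parts, say with $|Q\cap R_1|\le|Q\cap R_2|$. Take $u_i\in Q\cap R_i$. As in Claim~\ref{adjacent}, $D(Q+u_1+u_2,w)\ge2$ for every $w$. So $|Q|+2>2t>s$. If $|Q|\ge s$, then some $(s+1)$-multiclique meets both parts. Hence $|Q|=s-1\ge3$ and $|Q\cap R_2|\ge2$.

Apply Lemma~\ref{basic}(b) and (c) to the $s$-multiclique $Q+u_1$ to get $w$. By the maximality of $Q$, case (ii) holds. As $w$ is strong to $u_1$, it lies in $R_1$. Its non-neighbour $b\in Q$ is equal or linked to $w$, so $b\in R_1$. Thus $w$ is weak to every vertex of $Q\cap R_2$, contrary to (ii).
\end{proof}

\section{An embedding lemma}\label{sec:embed}

The first lemma is a version of the tree-building lemma of~\cite{EHSS}.

\begin{lemma}\label{tree}
For all $C,k\ge2$ and $d\in(0,1)$ there is $c_0>0$ such that the following holds. Let $U,T_1,\dots,T_j$, with $j\le k$, be nonempty vertex sets in a graph $G$. Suppose that $\alpha(G[U])\le c_0|U|$, and that every vertex of $U$ has at least $(1+d)|T_i|/2$ neighbours in each $T_i$. Then every tree $F$ with $2\le|F|\le C$ has a copy in $G[U]$ whose vertices have at least $c_0|T_i|$ common neighbours in each $T_i$.
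\end{lemma}

\begin{proof}
Put $a=\lceil4(C+1)d^{-k}\rceil$ and $c_0=a^{-C}$. Let $\Gamma$ be an edge-maximal spanning subgraph of $G[U]$ with maximum degree at most $a$. The vertices of $\Gamma$-degree less than $a$ induce a subgraph of $G$ of maximum degree less than $a$. So there are at most $a\,\alpha(G[U])\le|U|/2$ of them, and $e(\Gamma)\ge a|U|/4$.

Choose $z_i\in T_i$ uniformly and independently. A subgraph of $\Gamma$ \emph{survives} if all its vertices are adjacent to all the $z_i$. Each edge survives with probability at least $d^k$, so the expected number of surviving edges is at least $(C+1)|U|$. A graph on $U$ with more than $C|U|$ edges contains $F$. Hence one with $e$ edges contains at least $e-C|U|$ copies of $F$. The expected number of surviving copies is therefore at least $|U|$.

There are at most $a^C|U|$ copies of $F$ in $\Gamma$, so one of them survives with probability at least $c_0$. This probability is the product over $i$ of the proportion of $T_i$ that lies in the common neighbourhood of the copy.
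\end{proof}

Let $R$ and $D$ be as in a system. Let $G^*$ be a graph whose vertex set is partitioned into clusters $V_v$ $(v\in R)$ of size $m$. Assume that $(V_v,V_{v'})$ is $\eps$-regular of density at least $d$ whenever $v,v'$ are adjacent, and has density at least $1/2+d$ whenever they are strong.

Given a graph $J$ and a map $\phi:V(J)\to R$, the \emph{blocks} are the components of the graphs $J[\phi^{-1}(v)]$. A block is \emph{trivial} if it has one vertex. Two blocks \emph{touch} if an edge of $J$ joins them. We call $\phi$ \emph{valid} if
\begin{itemize}
\item every block is a tree on at most $C$ vertices; and
\item whenever blocks $P,P'$ touch, $\phi(P)$ and $\phi(P')$ are adjacent, and they are strong if both blocks are nontrivial.
\end{itemize}
A set $\mathcal Q$ of blocks is \emph{closed} if it contains every trivial block that touches a nontrivial block of $\mathcal Q$.

\begin{lemma}\label{embed}
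For all $C,k\geq2$ and $d\in(0,1)$ there is $c\in(0,d)$ such that the following holds for every $\lambda\in(0,1]$. Let $G^*$ be as above, with $\eps\le c\lambda$ and $\alpha(G^*[V_v])\le c\lambda m$ for all $v$. Let $\phi:V(J)\to R$ be valid. Suppose that each block $P$ touches at most $k$ others and has a target set $T_P\subseteq V_{\phi(P)}$ with $|T_P|\ge\lambda m$. Let $\mathcal Q$ be a closed set of blocks with at most $c\lambda m$ vertices assigned to each cluster.

Then there is an embedding $f$ of $J[\bigcup\mathcal Q]$ into $G^*$ with $f(P)\subseteq T_P$ for all $P\in\mathcal Q$. Moreover, for each block $P\notin\mathcal Q$, at least $c|T_P|$ vertices of $T_P$ are unused by $f$ and are adjacent to all of $f(P')$ for every $P'\in\mathcal Q$ touching $P$.
\end{lemma}

We call this subset of $T_P$ the \emph{inherited target} of $P$.

\begin{proof}
Take $c_0\le d/2$ satisfying Lemma~\ref{tree}, and put $c=c_0^{k+1}/(2k+2)$. We embed the blocks of $\mathcal Q$ one at a time, the trivial ones first. For an unembedded block $P$, let $T'_P$ be the set of vertices of $T_P$ adjacent to the whole image of every embedded block touching $P$. We maintain $|T'_P|\ge c_0^i|T_P|$, where $i$ is the number of such blocks. In particular, $|T'_P|\ge c_0^k\lambda m>\eps m$.

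Let $P$ be the next block, and let $P_1,\dots,P_j$ be the unembedded blocks touching it. By regularity, all but at most $k\eps m$ vertices of $T'_P$ have the following property for each $i$: they are adjacent to at least a $d/2$ fraction of $T'_{P_i}$, and to at least a $(1+d)/2$ fraction if $\phi(P)$ and $\phi(P_i)$ are strong. Let $U$ be the set of unused vertices of $T'_P$ with this property. Then $|U|\ge(c_0^k-(k+1)c)\lambda m\ge c_0^k\lambda m/2$.

If $P$ is trivial, map it to any vertex of $U$. If $P$ is nontrivial, then so is every $P_i$, because $\mathcal Q$ is closed. So every $\phi(P_i)$ is strong to $\phi(P)$. Since $\alpha(G^*[U])\le c\lambda m\le c_0|U|$, Lemma~\ref{tree} embeds $P$ in $U$ as required.

At the end, each $P\notin\mathcal Q$ has at least $c_0^k|T_P|-c\lambda m\ge c|T_P|$ unused vertices in $T'_P$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

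We use the following lemma of Montgomery~\cite[Lemma 2.8]{Mon}; see also~\cite[Lemma 2.3]{NP}. The case $h'<h$ follows from the case $h'=h$ by deleting vertices of $Z$.

\begin{lemma}\label{template}
For large $h$ and $0\le h'\le h$ there is a bipartite graph $\mathcal T$ of maximum degree at most $40$ with the following properties. Its classes are $X$ and $Y\mathbin{\dot\cup}Z$, where $|X|=3h$, $|Y|=2h$ and $|Z|=h+h'$. For every $Z'\subseteq Z$ of size $h$, there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

We may assume that $C,\Delta\ge2$ and that $\eta$ is small. Put $\tau=\tau_{s+2}\ge2$ and $\Lambda=\Delta^{5C+1}$. Choose constants, from right to left, so that
\[
1/n\ll\alpha,\beta\ll1/M_0\ll\eps\ll\xi\ll\zeta\ll\gamma\ll c<d\ll\eta,1/s,1/C,1/\Delta .
\]
Here $c$ is given by Lemma~\ref{embed} with $k=41\Delta C$, and $M_0$ bounds the number of clusters in the regularity lemma for $\eps$. Constants implicit in $O(\cdot)$ depend only on $\eta,s,C,\Delta$.

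\subsection{The reduced system}
Apply the degree form of the regularity lemma~\cite[Theorem 1.10]{KoSi} to $G$. It gives an exceptional set $V_0$ with $|V_0|\le\eps n$, clusters $V_v$ $(v\in R)$ of equal size $m$ with $M=|R|\le M_0$, and a spanning subgraph $G'$. Every vertex loses at most $(d+\eps)n$ edges in passing to $G'$. In $G'$ the clusters are independent, and every pair of clusters is $\eps$-regular with density $0$ or at least $d$.

Let $G^*$ consist of $G'-V_0$ together with the edges of $G$ inside the clusters. Put $D(v,v')=0$ if the density of $(V_v,V_{v'})$ in $G'$ is at least $1/2+d$. Put $D(v,v')=\frac12$ if it lies in $[d,1/2+d)$, and $D(v,v')=1$ otherwise or if $v=v'$. For $u\in V(G)$ let
\[
N_u=\{v\in R:|N_G(u)\cap V_v|\ge dm\}.
\]
The density of $(V_v,V_{v'})$ in $G'$ is at most $1-D(v,v')+d$. So $\delta(G)\ge(1-1/\tau+\eta)n$ implies that both $\sum_{v'}D(v,v')$ and $|R\setminus N_u|$ are at most
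\[
(1/\tau-\eta+2d+2\eps)M\le(1-\eta)M/\tau.
\]
Give a set $R'\subseteq R$ positive weights $\mu$ with sum $\tau$, each less than $\tau/((1-\eta)M)$. We obtain a system satisfying~\eqref{mass} in which $\mu(R'\setminus N_u)<1$ for all $u$. So Sections~\ref{sec:connect} and~\ref{sec:special} apply to uniform weights on any $R'$ with $|R'|\ge(1-\eta/2)M$. They also apply to weights on $R$ within a factor $1\pm\eta/2$ of uniform.

Call $R'$ \emph{large} if $|R'|\ge(1-\eta/4)M$. By Lemma~\ref{special}(c), the link graph of a large $R'$ stays connected when at most $\eta M/4$ vertices are deleted. So each intermediate level of a breadth-first search has more than $\eta M/4$ vertices. Thus any two vertices of $R'$, equal or not, are joined in the link graph of $R'$ by a walk of positive length $O(1)$.

\subsection{Schedules}
Identify $V(H)$ with $[n]$ using the bandwidth ordering, and let $\chi$ be an $(s,C)$-colouring of $H$. We may assume that every vertex is within distance $2$ of a vertex of colour $1$. To arrange this, repeatedly recolour with colour $1$ any vertex that has no neighbour whose colour is in the group containing $1$. This preserves the property of being an $(s,C)$-colouring.

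A \emph{piece} is a component of the subgraph induced by the colour classes of one group. Put $\ell=\lceil C\beta n\rceil$. \emph{Layer} $j$ consists of the pieces whose least vertex lies in $((j-1)\ell,j\ell]$. Its vertices lie in $((j-1)\ell,(j+1)\ell]$, so there are at most $2\ell$ of them. If an edge joins two pieces, then their least vertices differ by at most $\ell$. So they lie in equal or consecutive layers.

A \emph{schedule} gives each layer $j$ a state $\sigma_j$, so that consecutive states are equal or differ by a move. It defines a map $\phi$ by $\phi(x)=\sigma_j(\chi(x))$ for $x$ in layer $j$.

This map is valid. Indeed, two pieces joined by an edge belong to different groups, and the states of their layers agree on at least one of these groups. So both pieces are placed according to one and the same state. Hence they use disjoint sets of clusters, all pairwise adjacent. It follows that every nontrivial block is a piece placed on a doubled vertex, and that touching nontrivial blocks are placed on vertices strong to each other.

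Let $\mathcal X$ be a maximal set of vertices of colour $1$ at pairwise distance greater than $4C$ in $H$. Every vertex is within distance $5C$ of $\mathcal X$. A \emph{$\sigma$-socket} is a vertex of $\mathcal X$ whose layer and both neighbouring layers have state $\sigma$. All neighbours of a $\sigma$-socket are therefore assigned to $\{\sigma(2),\dots,\sigma(s)\}$.

Suppose that layers $a+1,\dots,a+j$ have state $\sigma$ and that $(a+j)\ell\le n$. Each vertex in $((a+7)\ell,(a+j-6)\ell]$ is within distance $5C$ of a vertex of $\mathcal X\cap((a+2)\ell,(a+j-1)\ell]$, and the latter is a $\sigma$-socket. Balls of radius $5C$ have at most $\Lambda$ vertices. Hence
\begin{equation}\label{sockets}
\text{these $j$ layers contain at least $(j-13)\ell/\Lambda$ $\sigma$-sockets.}
\end{equation}

Fix a state $\sigma^0$. We will schedule intervals of layers separately, each beginning and ending with $\sigma^0$.

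\begin{claim}\label{schedule}
Let $I$ be an interval of layers containing $n_I\ge\eps n$ vertices. Let $p$ be a probability distribution on $R$ with $p(v)=(1\pm\eta/2)/M$. Suppose we are given at most $n_I/(4\Lambda)$ requests, each specifying a state, such that every $v\in R$ occurs in the states of at most $k'$ requests. Then $I$ has a schedule such that
\begin{itemize}
\item[(a)] the first ten and last ten layers have state $\sigma^0$;
\item[(b)] each request with state $\sigma$ has its own $\sigma$-socket, outside those twenty layers;
\item[(c)] at most $p(v)n_I+2\Lambda k'+\eps m$ vertices are assigned to each $v\in R$.
\end{itemize}
\end{claim}

\begin{proof}
By Theorem~\ref{connect} we can walk from any state to any other within $M^s$ layers. Start with ten layers of $\sigma^0$. For each state $\sigma$ requested $k_\sigma>0$ times, walk to $\sigma$ and hold it for $\lceil\Lambda k_\sigma/\ell\rceil+13$ layers. By~\eqref{sockets} this gives (b). So far we have used at most $n_I/2+O(M^{2s}\ell)$ vertices. At most $2\Lambda k'+O(M^{2s}\ell)$ of them are assigned to any one $v$.

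Cut the remaining layers into stretches of between $\beta^{-1/2}$ and $3\beta^{-1/2}$ layers. Give each stretch an independent random state all of whose marginals equal $p$, using Lemma~\ref{balance}. The number of vertices that the stretches assign to $v$ has mean at most $p(v)n_I$. Each stretch has $O(\beta^{1/2}n)$ vertices, so the variance is $O(\beta^{1/2}n^2)$. By Chebyshev's inequality, some outcome assigns at most $p(v)n_I+\eps m/2$ vertices to every $v$.

Finally, overwrite the first $M^s$ layers of each stretch with a walk from the preceding state. Overwrite the last $M^s+10$ layers of $I$ so that (a) holds. This affects $O(M^s\beta^{1/2}n)$ vertices, and (c) follows.
\end{proof}

\subsection{The absorber}
Put $h=\lfloor\gamma n\rfloor$ and $h'=\lfloor\zeta n\rfloor$, and let $\mathcal T$ be as in Lemma~\ref{template}. Identify $Y$ and $Z$ with random disjoint subsets of $V(G)\setminus V_0$. By the Chernoff bound for the hypergeometric distribution, we may assume that for all $v\in R$ and $u\in V(G)$,
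\begin{equation}\label{reservoir}
\begin{gathered}
|(Y\cup Z)\cap V_v|\le4\gamma m,\qquad |Z\cap V_v|\ge\gamma m/2,\\
|N_G(u)\cap Z\cap V_v|\ge d\gamma m/2\quad\text{if }v\in N_u.
\end{gathered}
\end{equation}

We now create a family of \emph{absorber requests}. Each has a state and a \emph{list}, which holds the candidates for the image of its socket. A list consists of vertices of $Y\cup Z$ and of new abstract vertices called \emph{tokens}. Each token $g$ is placed at some $\phi(g)\in R$. We perform the following operations, in this order.

\begin{itemize}
\item[(A1)] For each $y\in Y\cup Z$, take a state $\sigma$ given by Lemma~\ref{special}(b) for $N_y$. Create a token $g_y$ at $\sigma(1)$. Request $\sigma$ with list $\{y,g_y\}$.

\item[(A2)] For each $x\in X$, choose $v\in R$ and create a token $g_{xy}$ at $v$ for each edge $xy$ of $\mathcal T$. Request a buffer state at $v$, with these tokens as its list.

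\item[(A3)] For each edge $xy$ of $\mathcal T$, take a walk $v_0,\dots,v_j$ in the link graph from $\phi(g_y)$ to $\phi(g_{xy})$, with $1\le j=O(1)$. Put $g_0=g_y$ and $g_j=g_{xy}$, and create a token $g_i$ at $v_i$ for $0<i<j$.

For each step of the walk, name its ends $v,v'$ and their tokens $g,g'$ so that some state $\sigma$ has $\sigma(1)=v$ and $v'$ adjacent to all of $\sigma(2),\dots,\sigma(s)$. Create a further token $g^*$ at $v$. Request a buffer state at $v$ with list $\{g,g^*\}$, and request $\sigma$ with list $\{g^*,g'\}$.
\end{itemize}

There are $O(\gamma n)$ operations, each creating $O(1)$ requests and tokens. We can arrange that every $v\in R$ occurs in only $O(\gamma m)$ requested states and token positions. To see this, note that the total number of occurrences is at most $K_0\gamma n$ for some $K_0=O(1)$. Call $v$ \emph{heavy} once it has occurred more than $4K_0\gamma n/(\eta M)$ times. The vertices that are not heavy always form a large set. Perform each operation in the system on this set, adding the two ends of the walk in the case of (A3). After (A1) and (A2), every vertex has $O(\gamma m)$ occurrences, so it is an end of only $O(\gamma m)$ walks. A heavy vertex gains further occurrences only from the operations for these walks. This proves the bound.

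\begin{claim}\label{absorb}
Let $Z'\subseteq Z$ have size $h$. Then each absorber request can choose an element of its list so that every token and every vertex of $Y\cup Z'$ is chosen exactly once, and no vertex of $Z\setminus Z'$ is chosen.
\end{claim}

\begin{proof}
View the lists from (A1) and (A3) as edges. They form vertex-disjoint trees, one for each $y\in Y\cup Z$, which together cover all tokens. The tree of $y$ contains $y$ and all the tokens $g_{xy}$.

Take a perfect matching of $\mathcal T$ between $X$ and $Y\cup Z'$. If $y$ is matched to $x$, root its tree at $g_{xy}$, and let the (A2) request of $x$ choose $g_{xy}$. If $y\in Z\setminus Z'$, root its tree at $y$. Let each tree edge choose its end farther from the root.
\end{proof}

In particular, the number of absorber requests exceeds the number of tokens by exactly $3h$.

Split the layers into three intervals $I_1,I_2,I_3$, containing $n_1,n_2,n_3$ vertices. Let $j_1$ and $j_2$ be the last layers of $I_1$ and $I_2$. Choose them so that $j_2-j_1$ is even and
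\[
n_1=\gamma^{1/2}n+O(\ell),\qquad n_3=h'+\xi n+O(\ell).
\]
Schedule $I_1$ by Claim~\ref{schedule}, with uniform $p$ and the absorber requests. The intervals $I_2$ and $I_3$ will be scheduled later by the same claim. So we already know that the ten layers on each side of both boundaries have state $\sigma^0$.

Form a graph $J$ from $H$ as follows. Add all tokens as vertices. For each absorber request, delete its socket $z$ and join every token in its list to every vertex of $N_H(z)$. Each token lies in at most $41$ lists, each list has at most $40$ elements, and each vertex of $H$ is adjacent to at most one socket. So $\Delta(J)\le41\Delta$.

We check that $\phi$, extended to the tokens, is valid on $J$. Consider a token in the list of a request with state $\sigma$. Its position is adjacent to all of $\sigma(2),\dots,\sigma(s)$, with one possible exception. The exception is the token $g^*$ in a list $\{g^*,g'\}$ for which $\sigma(1)=\sigma(2)=v$. Every other token is therefore a trivial block and satisfies the validity condition.

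In the exceptional case, $g^*$ takes the place of the deleted socket in its piece. So its block is still a tree on at most $C$ vertices. The only new blocks that it touches are the trivial block $g'$ and the blocks next to the socket with list $\{g,g^*\}$. That socket has a buffer state at $v$. Hence the blocks next to it are placed on vertices adjacent to $v$, and the nontrivial ones on vertices strong to $v$. Thus $\phi$ is valid, and each block touches at most $41\Delta C$ others.

\subsection{The embedding}
Give a trivial block in layer $j$ the \emph{time} $j$, and a nontrivial block in layer $j$ the time $j+1$. Divide the blocks into \emph{rounds}:
\begin{itemize}
\item the first round consists of the blocks with time at most $j_1$ and all blocks containing tokens;
\item the middle rounds consist of the blocks with times in $\{j_1+1,j_1+2\},\dots,\{j_2-1,j_2\}$;
\item the last round consists of the blocks with time greater than $j_2$.
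\end{itemize}
Every block that touches a token is in the first round. Apart from edges at tokens, touching blocks lie in equal or consecutive layers, so their times differ by at most $2$. Thus touching blocks lie in equal or consecutive rounds. Also, a trivial block never lies in a later round than a nontrivial block that it touches.

We embed the rounds in order. Each time we apply Lemma~\ref{embed} to the subgraph formed by the current round $\mathcal Q$ and the blocks of the next two times. The set $\mathcal Q$ is closed in this subgraph. The blocks of the next two times use their inherited targets in the following round. This ensures that all edges between rounds are embedded. We always have $\lambda\ge c\xi/4$, so the conditions on $\eps$ and on the independence number hold.

Let $n'=n_3+O(\ell)$ be the number of vertices in the last round. The earlier rounds contain $n-n'-3h$ vertices of $J$, and we will embed them outside $Y\cup Z$. Let $U$ be the set of vertices of $G-(Y\cup Z)$ that they leave unused. Then necessarily
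\begin{equation}\label{left}
|U|=n-(3h+h')-(n-n'-3h)=n'-h'=\xi n+O(\ell).
\end{equation}

\smallskip
\emph{First round.} Give a block placed at $v$ the target $V_v\setminus(Y\cup Z)$. If the block contains an $H$-neighbour of the (A1) socket of some $y$, intersect the target with $N_G(y)$. There is at most one such $y$, since sockets are far apart, and it satisfies $v\in N_y$. By~\eqref{reservoir}, all targets have size at least $dm/2$. The round assigns $O(\gamma^{1/2}m)$ vertices to each cluster. So Lemma~\ref{embed} applies with $\lambda=d/2$.

\smallskip
\emph{Middle rounds.} Let $F_v$ be the part of $V_v\setminus(Y\cup Z)$ that is unused after the first round, and let $F=\bigcup_vF_v$. Then $|F_v|\ge(1-O(\gamma^{1/2}))m$. Schedule $I_2$ by Claim~\ref{schedule}, with no requests and with $p(v)=|F_v|/|F|$.

The middle rounds contain $n_2+O(\ell)$ vertices. The count in~\eqref{left} therefore gives $|F|+|V_0|=n_2+\xi n+O(\ell)$, so $n_2\le(1-\xi/2)|F|$. Hence the middle rounds together assign at most
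\[
(1-\xi/2)|F_v|+\eps m+O(\ell)\le|F_v|-\xi m/4
\]
vertices to $v$.

When embedding a middle round, give each block of the next two times a target as follows. If the block is placed at $v$ and belongs to a middle round, take the currently unused part of $F_v$. If it belongs to the last round, take $Z\cap V_v$. These targets have size at least $\xi m/4$. So inherited targets always have size at least $c\xi m/4$. A middle round has only $O(\ell)$ vertices, and Lemma~\ref{embed} applies with $\lambda=c\xi/4$.

\smallskip
\emph{Last round.} The set $U$ is now known. For each $u\in U$, request a state given by Lemma~\ref{special}(b) for $N_u$. By avoiding the most heavily used vertices of $R$, as before, we ensure that each $v\in R$ occurs in $O(\xi m)$ of these requests. Since $\xi\ll\zeta$, we can schedule $I_3$ by Claim~\ref{schedule} with these requests and uniform $p$. Map the socket of $u$, which is a trivial block, to $u$.

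We embed all other blocks of the last round in $Z$. The blocks with times $j_2+1$ and $j_2+2$ have inherited targets in $Z$ of size at least $c\gamma m/2$. They contain no neighbour of the new sockets, by Claim~\ref{schedule}(b). Give any other block placed at $v$ the target $Z\cap V_v$. If it contains a neighbour of the socket of some $u\in U$, intersect this target with $N_G(u)$. Again $u$ is unique and $v\in N_u$. By~\eqref{reservoir}, all targets have size at least $c\gamma m/2$. The round assigns $O(\zeta m)$ vertices to each cluster. So Lemma~\ref{embed} applies with $\lambda=c\gamma/2$.

\smallskip
\emph{Absorption.} By~\eqref{left}, the last round uses exactly $n'-|U|=h'$ vertices of $Z$. Let $Z'$ be the set of the $h$ unused ones, and apply Claim~\ref{absorb}. If an absorber request chooses a vertex of $Y\cup Z'$, map its socket to that vertex. If it chooses a token, map its socket to the image of the token. In both cases the image of the socket is adjacent to the images of all its $H$-neighbours. In the first case this is due to the targets of the first round, and in the second to the definition of $J$. Every vertex of $G$ is now the image of exactly one vertex of $H$. We have embedded $H$ in $G$. \qed

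\section{Consequences and sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{power}]
The $r$th power $C_n^r$ of an $n$-cycle has maximum degree and bandwidth at most $2r$. By Theorem~\ref{main}, it suffices to give it an $(r+2,2r+4)$-colouring.

Cut the cycle into \emph{long} arcs of $r+2$ vertices and at most $r+1$ \emph{short} arcs of $r+1$ vertices. Give the $i$th vertex of each arc colour $i$. Vertices of equal colour are at distance at least $r+1$ on the cycle, so the colouring is proper. Consider a pair $\{i,i+1\}$. An edge between these two colours either lies within an arc, or joins vertex $i+1$ of a short arc to vertex $i$ of the next arc. So the pair induces a union of paths, each meeting at most $r+2$ arcs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maxdeg}]
Lov\'asz~\cite{Lov} proved that if $\sum_i(d_i+1)\ge\Delta(H)+1$, then $V(H)$ can be partitioned into sets inducing subgraphs of maximum degrees at most $d_i$. Take $d_i=1$ for each pair, and $d_i=0$ for the unpaired colour if there is one. This gives a $(\Delta+1,2)$-colouring. Finally, $\theta_{\Delta+1}\le1-2/(\Delta+2)$.
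\end{proof}

For the lower bounds we use the following form of the Ramsey--Tur\'an constructions~\cite{BE,EHSS}; see~\cite[Proposition 1.5]{CHKWY}. For each $r\ge3$ there are $K_r$-free graphs on $N$ vertices with independence number $o(N)$ and minimum degree $(\varrho(K_r)-o(1))N$.

\begin{proof}[Proof of Proposition~\ref{sharp}]
For $s=3$, let $G$ be the disjoint union of two equal cliques, and let $H$ be an even cycle.

For $s\ge5$ we use the construction of~\cite{CHTY} with $r=s-2$. Take a $K_r$-free graph as above on $\tau_rn/(\tau_r+2)$ vertices. Join it completely to two disjoint cliques of size $n/(\tau_r+2)$, with no edges between the cliques. The resulting graph has independence number $o(n)$ and minimum degree $(\theta_s-o(1))n$. An $r$th power of a path from one clique to the other would have $r$ consecutive vertices in the $K_r$-free part. So the graph does not contain $C_n^r$, which has an $(s,2s)$-colouring.

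Let $s=4$, so that $\theta_s=4/7$, and let $n=60j$ with $7\mid j$. On a set $X$ of $3n/7$ vertices, place a graph with no $4$-cycle and independence number $o(n)$; such graphs exist by~\cite{Erd}. On a set $Y$ of $4n/7$ vertices, place a $K_4$-free graph as above, of minimum degree $(1/4-o(1))|Y|$. Join $X$ completely to $Y$. The resulting graph $G$ has $\alpha(G)=o(n)$ and $\delta(G)\ge(4/7-o(1))n$.

Let $T$ be a path on $2j$ vertices with eight leaves attached to every second vertex. Its bipartition classes have sizes $j$ and $9j$. Form $H$ by replacing each vertex of $T$ with a \emph{cell} of three disjoint edges, and joining adjacent cells completely. Then $H$ has $n$ vertices, bounded degree, bounded bandwidth and a $(4,2)$-colouring.

Suppose that $H\subseteq G$. Call a cell \emph{light} if at most one of its vertices lies in $X$. Of any two adjacent cells at least one is light, since $G[X]$ has no $4$-cycle. A light cell has an edge inside $Y$. As $G[Y]$ is $K_4$-free, each adjacent cell has no edge inside $Y$, and so has at least three vertices in $X$. Thus the light cells form exactly one bipartition class of $T$. If this is the larger class, then $|X|\le9j+6j<3n/7$. If it is the smaller class, then $|X|\ge27j>3n/7$. Both are impossible.
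\end{proof}

Neither condition in the definition of an $(s,C)$-colouring can be dropped from Theorem~\ref{main}. For odd $r\ge3$, the $r$th power of an $n$-vertex path splits into $(r+1)/2$ induced paths of unbounded length. Yet the construction for $s=r+2$ above does not contain it, and $\theta_{r+2}>\theta_{r+1}$. So the components must be bounded. A $K_{3k}$-factor splits into $k$ classes whose components are triangles. Yet it needs minimum degree $1-2/(3k)>\theta_{2k}$ for $k\ge2$, by~\cite{BMS}. So the classes cannot be arbitrary graphs with bounded components.

Theorem~\ref{main}, like the classical bandwidth theorem, is optimal for the class of graphs it covers, but not for every member of the class. For example, the square of a Hamilton cycle has threshold $1/2<\theta_4$ by~\cite{CHTY}.

\end{document}
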